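\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathbf{D}}

\begin{document}

\title{Thurston classification of cluster cycles of every period and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F20}

\begin{abstract}
We classify the bicritical rational maps with a cluster cycle, for every degree $d$ and every period $m\geq2$. For each nonzero rotation number and each critical displacement, these maps are in bijection with the period $m$ bitransitive centres marked by an invariant internal ray. For rotation number zero we determine exactly which markings must be discarded, and count them. In particular, a nonzero rotation number and a displacement are shared by exactly $d-1$ maps of period two, and these differ by a Dehn twist. This extends Sharland's theorem, which is the case $d=m=2$.
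\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Thurston's theorem \cite{DH} turns the classification of postcritically finite rational maps into a problem about branched coverings of the sphere. Two tasks remain for any given family of maps: to decide when two coverings are equivalent, and to decide which coverings are obstructed. We carry out both for bicritical maps with clusters, that is, maps whose two cycles of Fatou components meet at the ends of invariant internal rays.

These maps were introduced by Sharland \cite{Sh1}. He proved that two invariants, the rotation number and the critical displacement, determine the map when the cluster is fixed, and also when the map is quadratic and the cluster has period two. He gave two cubic maps as evidence that the second result fails in higher degree, and asked what further data would classify the period two case. In \cite{Sh2} he realised the maps of his two theorems as matings. Epstein and Sharland \cite{ES} classified, in every degree, the maps with two superattracting cycles of period two; this covers period two clusters of rotation number zero. We know of no earlier classification for the other period two clusters of degree at least three, or for clusters of period at least three in any degree.

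We show that the missing data are the rational map obtained by collapsing the clusters, together with one of its internal rays. The inverse operation is a form of Douady and Hubbard's tuning; see \cite{P} for the general theory of such combinations. Several other ideas are borrowed. Lemma~\ref{l:sep} extends an argument which \cite{Sh1} attributes to Rees. Lemma~\ref{l:frame} develops the Dehn twist correction of \cite{Sh1} by allowing fractional twists. The intersection count in Lemma~\ref{l:levy} is due to Shishikura--Tan \cite{ST} and Pilgrim--Tan \cite{PT}, and the use of rotations to study Levy cycles follows the work of Rees and Tan Lei on matings \cite{T}.

\subsection{Definitions}

Our maps have degree $d\geq2$ and exactly two critical points, labelled $c_1,c_2$, with critical values $v_1,v_2$. Conjugacies and equivalences respect the labels. Rational maps are counted up to M\"obius conjugacy, which for the maps considered here is the same as Thurston equivalence. When both critical points are periodic, a \emph{fixed ray} is an internal ray of a periodic Fatou component which is invariant under the first return map of that component. Equivalently, it has angle $0$ in some B\"ottcher coordinate.

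\begin{defn}
Suppose that the critical points of the rational map $F$ lie in different cycles of the same period $N\geq2$. A \emph{cluster point} is a point at which fixed rays from both cycles land, and its orbit is a \emph{cluster cycle}. The \emph{star} of a cluster point is the union of the closures of the fixed rays landing there.
\end{defn}

The omitted case $N=1$ gives only $z^d$. By Proposition~\ref{p:one} below, exactly one cycle of fixed rays from each critical cycle lands on a given cluster cycle. If the cluster cycle has period $m$, then $N=mn$ and each star has $2n$ arms. The map $F^m$ preserves their cyclic order and has two orbits on them. So the arms come alternately from the two critical cycles, and $F^m$ moves each arm $2p$ places anticlockwise, with $\gcd(p,n)=1$.

\begin{defn}
Let $X_0$ be the star containing $c_1$, and put $X_i=F^i(X_0)$ for $i\in\Z/m$. The \emph{rotation number} is $\rho=p/n\in[0,1)$. The \emph{offset} is the integer $0\leq k<m$ with $c_2\in X_k$. Number the arms of $X_0$ anticlockwise from $0$ to $2n-1$, starting at $c_1$. The \emph{critical displacement} is the odd number $\delta$ of the arm containing the first point of $c_2,F(c_2),\dots$ to lie in $X_0$. We call $(m,k,\rho,\delta)$ the \emph{combinatorial data}.
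\end{defn}

For $m\leq2$ these are the invariants of \cite{Sh1}. For $m=1$, the data are realised exactly when $\delta\neq1,2n-1$, and then by a unique map \cite{Sh1,Sh2}. For $m\geq2$ the offset is never zero, again by Proposition~\ref{p:one}.

\begin{defn}
Let $0<k<m$. A \emph{bitransitive centre} of type $(m,k)$ is a bicritical rational map $f$ for which $c_1$ has exact period $m$ and $f^k(c_1)=c_2$. We write $B_d(m,k)$ for the number of these maps. A \emph{marked centre} is a pair $(f,R)$, where $R$ is a fixed ray in the Fatou component of $c_1$. The set of marked centres up to conjugacy is $\M_d(m,k)$, and its cardinality is $M_d(m,k)$.
\end{defn}

The first return map to the component of $c_1$ is conjugate to $z^{d^2}$, so there are $d^2-1$ choices of $R$. Adding $1/(d+1)$ to the angle of $R$ gives another fixed ray, which we call $R^+$. For $m\geq3$ an automorphism of $f$ fixes at least three points and is trivial. For $m=2$ the only centre is $z^{-d}$, whose automorphisms are the rotations of order dividing $d+1$. Hence
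\[
M_d(2,1)=d-1,\qquad M_d(m,k)=(d^2-1)B_d(m,k)\quad(m\geq3).
\]

In Section~\ref{s:nonzero} we fix a local model for each choice of combinatorial data and insert it into a marked centre. We call this operation \emph{tuning}.

\begin{mthm}\label{t:nonzero}
Let $d\geq2$ and $0<k<m$. Let $\rho=p/n\neq0$ be in lowest terms, and let $\delta$ be odd with $0<\delta<2n$. Tuning gives a bijection from $\M_d(m,k)$ to the set of bicritical rational maps of degree $d$ having a cluster cycle with data $(m,k,\rho,\delta)$. Thus there are $d-1$ such maps if $m=2$, and $(d^2-1)B_d(m,k)$ if $m\geq3$.
\end{mthm}

In the next statement $\varphi$ is Euler's function. We read the second argument of $M_d(l,k)$ modulo $l$, and set $M_d(1,0)=1$ and $M_d(l,0)=0$ for $l\geq2$.

\begin{mthm}\label{t:zero}
Let $d\geq2$ and $0<k<m$. The bicritical rational maps of degree $d$ having a cluster cycle with data $(m,k,0,1)$ correspond bijectively, by tuning, to those $(f,R)\in\M_d(m,k)$ for which both $R$ and $R^+$ land at points of exact period $m$. Their number is
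\[
M_d(m,k)-2\sum_{l\mid m,\ l<m}\varphi(m/l)\,M_d(l,k)+\varepsilon,
\]
where $\varepsilon=1$ if $\gcd(k,m)=1$ and $\varepsilon=0$ otherwise.
\end{mthm}

In period two the extra invariant has a direct description, which answers the question in \cite{Sh1}.

\begin{mthm}\label{t:twist}
Let $F$ have degree $d$ and a cluster cycle of period $m$ with $\rho\neq0$.
\begin{enumerate}
\item Suppose $m=2$, and let $T$ be the Dehn twist about a curve separating the two stars. Each $T^j\circ F$ is equivalent to a rational map with the same data as $F$, and every such rational map arises in this way. Moreover, $T^i\circ F$ and $T^j\circ F$ are equivalent if and only if $i\equiv j\pmod{d-1}$.
\item The degree and the combinatorial data determine $F$ if and only if $m=1$ or $d=m=2$.
\end{enumerate}
\end{mthm}

Section~\ref{s:stars} translates the problem into topology. Theorems~\ref{t:nonzero} and~\ref{t:zero} are proved in Sections~\ref{s:nonzero} and~\ref{s:zero}. Section~\ref{s:examples} contains the proof of Theorem~\ref{t:twist}, some explicit counts, and a quadratic map with a cluster cycle which is not a mating.

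\section{Stars and their realisation by rational maps}\label{s:stars}

A \emph{covering} will mean an orientation preserving branched self-covering of $S^2$ of degree $d$ with exactly two critical points, both periodic. Its postcritical set is $P_F$. Homeomorphisms and embeddings of surfaces preserve orientation. Up to homeomorphisms of the domain and range, a covering is $z^d$. So a Jordan curve separating $v_1$ from $v_2$ has connected preimage, while a closed disc missing $v_1$ and $v_2$ has $d$ disjoint homeomorphic lifts.

Let $A\supset P_F$ be finite, with $F(A)=A$. An \emph{equivalence} from $(F,A)$ to $(F',A')$ is a pair of homeomorphisms $(h,h')$, isotopic rel $A$, with $h(A)=A'$ and $hF=F'h'$. An isotopy of $h$ rel $A$ lifts to one of $h'$. A Jordan curve in $S^2\setminus A$ is \emph{essential} if each side contains at least two points of $A$. A \emph{multicurve} $\Gamma=\{\gamma_j\}$ is a set of disjoint, non-isotopic essential curves. The $(i,j)$ entry of its Thurston matrix is the sum of $1/\deg(F|_\gamma)$ over the components $\gamma$ of $F^{-1}(\gamma_j)$ isotopic to $\gamma_i$. We call $\Gamma$ an \emph{obstruction} if this matrix has spectral radius at least $1$. Every obstruction contains an \emph{irreducible} one, meaning one with irreducible matrix.

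We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $|A|\geq3$, then $(F,A)$ is equivalent to a marked rational map if and only if it has no obstruction. An equivalence between two such rational maps is isotopic rel $A$ to a M\"obius conjugacy. This is Thurston's theorem with marked points \cite{DH,BCT}; its exceptional case does not occur when the critical points are periodic.
\item[(F2)] If $(F,P_F)$ is equivalent to a rational map, there is no infinite sequence of essential curves $\sigma_j\subset S^2\setminus P_F$ with $F\colon\sigma_{j+1}\to\sigma_j$ a homeomorphism. Indeed, the lengths of their hyperbolic geodesics would decrease strictly, whereas only finitely many closed geodesics have length below a given bound.
\item[(F3)] An automorphism of a finite connected graph in $S^2$ which preserves the cyclic order at every vertex is induced by a finite order homeomorphism of $S^2$. By Ker\'ekj\'art\'o's theorem this is conjugate to a rotation. If it is nontrivial, it fixes two \emph{poles} and all its other orbits are free.
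\item[(F4)] Consider two systems of pairwise non-isotopic essential arcs and curves in $(S^2,A)$, each in minimal position and each without three members that cross pairwise. If they are homotopic member by member, then a single ambient isotopy rel $A$ carries one to the other \cite[\S1.2 and Lemma 2.9]{FM}.
\item[(F5)] Let $\DD$ be a union of $m\geq2$ disjoint closed discs whose interior contains $A$. Let $h$ be the identity on $\DD$ and isotopic to the identity rel $A$. If each disc contains at least two points of $A$, then $h$ is isotopic to the identity rel $\DD$. If each contains exactly one, then $h$ is isotopic rel $\DD$ to a product of powers of the boundary twists, and the exponents are unique when $m\geq3$ \cite[Chapter 3]{FM}.
\item[(F6)] For a rational map whose critical points are all periodic, the diameters of the iterated lifts of a path avoiding $P_F$ tend to zero, and the B\"ottcher parametrisations extend continuously to $\overline\D$ \cite[\S19]{M}.
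\end{enumerate}

\begin{lem}\label{l:sep}
Let $F$ be a covering and let $K_i$, $i\in\Z/r$, be $r\geq2$ disjoint connected finite graphs with $F(K_i)=K_{i+1}$. Suppose that $c_1,c_2\in K_0$. Then there are Jordan curves $\sigma_0,\sigma_1,\dots$, each missing the graphs and having at least one of them on either side, such that $F\colon\sigma_{j+1}\to\sigma_j$ is a homeomorphism.
\end{lem}

\begin{proof}
Choose any such curve as $\sigma_0$. Given $\sigma_j$, let $\Delta$ be its side not containing $K_1$. This disc contains some $K_i$ and no critical value. The component of $F^{-1}(\Delta)$ containing $K_{i-1}$ is therefore a homeomorphic lift, and it misses $K_0$. Let $\sigma_{j+1}$ be its boundary.
\end{proof}

The next result allows us to count maps by counting maps with a chosen system of stars.

\begin{prop}\label{p:one}
Let $F$ be a rational map with a cluster cycle.
\begin{enumerate}
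\item Exactly one cycle of fixed rays from each critical cycle lands on it.
\item If its period is at least two, its offset is nonzero.
\item If $F$ has a second cluster cycle, then both have rotation number zero and their offsets differ.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the union of the closures of all the fixed rays. Then $F$ maps $K$ homeomorphically onto itself. Choose B\"ottcher coordinates in which $F$ is $z^d$ on the two critical components and the identity on the other periodic components. The fixed rays have angles $j/(d-1)$, and $F$ preserves these angles. So $F|_K$ preserves the cyclic order at every vertex, and also the angles between the edges at $c_1$ and $c_2$.

We claim that a Jordan curve $\sigma\subset K$ through one critical point passes through the other. Orient $\sigma$, and hence $F(\sigma)$. Let $a(x)\in[0,1]$ be the fraction of the full angle at $x$ occupied by the left side of $\sigma$, and define $a^*$ in the same way for $F(\sigma)$. Normalise so that $c_1=0$, $c_2=\infty$ and $F(z)=\mu(z^d)$ with $\mu$ M\"obius. The total change of $\arg z$ along $\sigma\setminus\{0,\infty\}$ is $2\pi(a(c_1)-a(c_2))$. The same formula for $\arg\mu^{-1}$ along $F(\sigma)$ gives
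\[
a^*(v_1)-a^*(v_2)=d\,(a(c_1)-a(c_2)).
\]
Suppose that $c_1\in\sigma$ and $c_2\notin\sigma$. Then $a^*(v_1)=a(c_1)\in(0,1)$, while $a(c_2)$ and $a^*(v_2)$ lie in $\{0,1\}$. Thus $(d-1)a(c_1)\in\{-1,0,d-1,d\}$, which is impossible. The claim follows by symmetry. Applying iterates of $F$, we see that every Jordan curve in $K$ meets both critical cycles.

Two cycles of fixed rays from one critical cycle which land on the same orbit would form a graph with $2N$ edges and at most $2N$ vertices. This graph would contain a Jordan curve missing the other critical cycle. That proves (1). Part (2) follows from Lemma~\ref{l:sep}, applied to the stars, and (F2).

For (3), let $X,X'$ be the unions of the stars of two cluster cycles, of periods $m\leq m'$. The graph $X\cup X'$ has $4N$ edges and at most $4N$ vertices. It therefore contains a Jordan curve, and so, by invariance, one through $c_1$ and $c_2$. Its components are permuted cyclically, so it is connected by Lemma~\ref{l:sep} and (F2). By (F3), $F$ acts on it as a rotation of order $N$. Hence $m,m'\in\{1,N\}$.

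If $m=m'=1$, the four arms ending at $c_1$ and $v_1$ form a Jordan curve contradicting the claim. If $m=1$ and $m'=N$, the star of $X'$ through $c_1$ forms a Jordan curve with two arms of $X$. The claim then puts $c_2$ in this star, contradicting (2). So $m=m'=N$, and both rotation numbers are zero. If the offsets were equal, the two stars through $c_1$ would have the same endpoints and would form a component of $X\cup X'$. This is impossible, since $N\geq2$.
\end{proof}

We now pass to topological stars. For the count in Theorem~\ref{t:zero} we also need stars which carry a single critical cycle. A star has a \emph{centre} and at least two \emph{arms}, whose outer ends are its \emph{tips}.

\begin{defn}
A \emph{star covering} is a covering $F$ together with a disjoint union of stars $X=\bigsqcup_{i\in\Z/m}X_i$ such that the set of tips is $P_F$, $c_1\in X_0$, and $F$ maps $X_i$ homeomorphically onto $X_{i+1}$, centre to centre. Its marked set $A$ consists of the tips and centres. An equivalence of star coverings is an equivalence $(h,h')$ of the marked coverings with $h(X)=X'$. A star covering is \emph{geometric} if $F$ is rational and the arms are closures of fixed rays.
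\end{defn}

If the tips form two cycles, the star covering has \emph{type D}, and its data $(m,k,\rho,\delta)$ are defined as before. Otherwise it has \emph{type B}. In that case each star has $n\geq2$ arms, which $F^m$ permutes with a rotation number $\rho=p/n\neq0$. The data are then $m$, $\rho$ and the integer $0<\kappa<mn$ with $F^\kappa(c_1)=c_2$, and the offset is $k=\kappa\bmod m$.

For either type, equality of the data means that there is a homeomorphism $X\to X'$ which respects centres, cyclic orders and critical points, and conjugates the permutations of the arms. We call such a homeomorphism \emph{matching}. Its action on the set of arms is unique.

\begin{lem}\label{l:real}
A star covering is equivalent to a geometric one if and only if it has no obstruction rel $A$. The geometric one, including its stars, is unique up to M\"obius conjugacy.
\end{lem}

\begin{proof}
By (F1) and (F4), it suffices to show that in a rational realisation $G$ of $(F,A)$ each arm is homotopic rel $A$ to exactly one fixed ray.

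Let $\alpha$ be an arm, running from a centre $z$ to a tip $x$ of period $N$. Let $\nu\geq2$ be the local degree of $G^N$ at $x$. The lift $\alpha_j$ of $\alpha$ under $G^{jN}$ starting at $z$ is homotopic to $\alpha$. We may assume that $\alpha$ ends in a radial segment for a B\"ottcher coordinate at $x$. Then $\alpha_j$ ends in a radial segment of some angle $\theta_j$, with $\nu\theta_{j+1}\equiv\theta_j$. Choose a homotopy from $\alpha_0$ to $\alpha_1$ through paths which end radially. It turns the final direction by some $w\in\R$, and its lifts show that $\theta_{j+1}-\theta_j\equiv w\nu^{-j}$. So $\theta_j$ converges to an angle $\theta$ with $\nu\theta\equiv\theta$.

By (F6), the radial parts of the $\alpha_j$ converge to the closed ray of angle $\theta$, and the remaining parts shrink to $z$. So this ray lands at $z$. For large $j$, turning the radial part to the angle $\theta$ deforms $\alpha_j$ into a path which differs from the ray only by an initial piece in a small punctured disc about $z$. Hence $\alpha$ is homotopic to the ray.

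Finally, suppose that fixed rays of angles $\theta,\theta'$ from $z$ to $x$ are homotopic, the final direction turning by $w$. Lifting the homotopy gives $\theta'-\theta\equiv w\nu^{-j}$ for every $j$. Thus $\theta=\theta'$.
\end{proof}

\begin{lem}\label{l:levy}
Let $\Gamma$ be an irreducible obstruction of a star covering $(F,X)$, in minimal position with the arms, and suppose that $\Gamma$ meets $X$. Then every curve of $\Gamma$ meets $X$. Moreover, there is a homeomorphism $\psi$, isotopic to the identity rel $A$ and preserving $X$, such that $F\psi$ maps the graph $X\cup\Gamma$ homeomorphically onto itself and permutes the curves of $\Gamma$ cyclically.
\end{lem}

\begin{proof}
Put $u_j=|\gamma_j\cap X|$, and let $n_{ij}$ be the number of components of $F^{-1}(\gamma_j)$ isotopic to $\gamma_i$. As $F\colon X\to X$ is bijective, $|F^{-1}(\gamma_j)\cap X|=u_j$. Therefore $\sum_i n_{ij}u_i\leq u_j$. By Perron--Frobenius theory, all the $u_j$ are positive and $(n_{ij})$ has spectral radius at most $1$. This matrix dominates the Thurston matrix, so the two are equal and have spectral radius $1$.

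An irreducible nonnegative integer matrix of spectral radius $1$ is a cyclic permutation matrix. So, after renumbering, $\gamma_j$ has a degree one lift $\gamma_j'$ isotopic to $\gamma_{j-1}$. The inequalities $u_{j-1}\leq|\gamma_j'\cap X|\leq u_j$ must all be equalities. Thus the $\gamma_j'$ are in minimal position with the arms, and they contain all of $F^{-1}(\Gamma)\cap X$. In particular $F$ is injective on $X\cup\bigcup\gamma_j'$. By (F4) there is a $\psi$ preserving $X$ with $\psi(\gamma_{j-1})=\gamma_j'$.
\end{proof}

The last lemma of this section is the type B version of Sharland's results on fixed clusters. The uniqueness argument is his.

\begin{lem}\label{l:fixed}
For each $\rho=p/n\neq0$ and $0<\kappa<n$ there is exactly one geometric star covering of degree $d$ and type B with $m=1$ and these data.
\end{lem}

\begin{proof}
Draw a star $X$ with $n$ arms, and label its tips according to the data. Take a cyclic branched cover of degree $d$ with critical values $v_1,v_2$. Lifting the arms from one preimage of the centre gives a star which maps homeomorphically onto $X$. Precomposing with a suitable homeomorphism taking $X$ to this star, we obtain a star covering with the given data.

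Given two of these, choose a homeomorphism $h$ of the sphere which is matching on the stars. It has a lift $h'$ sending centre to centre. Arms lift uniquely from the centre, so $h'$ is also matching. By the Alexander trick, $h$ and $h'$ are isotopic rel $A$.

By Lemma~\ref{l:real}, it remains to exclude an irreducible obstruction $\Gamma$. Every essential curve meets $X$. So Lemma~\ref{l:levy} and (F3) give a rotation of order $n$ which preserves $X\cup\Gamma$ and has the centre of $X$ as a pole. Let $\Delta_j$ be the closed side of $\gamma_j$ missing the centre. These discs are permuted cyclically, so they are not nested, and hence are disjoint. Each contains two tips, and the tips form one orbit. So $\Delta_j$ is invariant under a nontrivial power of the rotation and contains the second pole. There is therefore only one disc, and it contains every tip. Its boundary is not essential, a contradiction.
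\end{proof}

\section{Thurston equivalence for nonzero rotation number}\label{s:nonzero}

Fix data of either type with $m\geq2$ and offset $k\neq0$. We allow $\rho=0$ until the end of the section. The argument has three steps.
\begin{itemize}
\item We remove the stars, keeping a parametrisation of a disc around each.
\item We show that, up to equivalence, the parametrisation amounts to a choice of fixed ray.
\item We find the obstructions which can appear when the stars are put back.
\end{itemize}

Put $d_0=d_k=d$ and $d_i=1$ for the other $i\in\Z/m$. Let $\DD=\bigsqcup D_i$ consist of $m$ copies of the closed unit disc, and let $x_i$ be the origin of $D_i$. Define $q\colon D_i\to D_{i+1}$ by $q(re^{2\pi\mathrm{i}\theta})=re^{2\pi\mathrm{i}d_i\theta}$.

A \emph{model} consists of stars $Y_i\subset\operatorname{int}D_i$ and branched covers $g\colon D_i\to D_{i+1}$, equal to $q$ on $\partial D_i$, which map $Y_i$ homeomorphically onto $Y_{i+1}$ with the given data. The only critical points are the tips $c_1\in Y_0$ and $c_2\in Y_k$. To construct one, draw and label the stars. Take a cyclic cover $D_i\to D_{i+1}$ of degree $d_i$, equal to $q$ on the boundary and branched over the appropriate tip if $d_i=d$. Then precompose it with a homeomorphism which fixes $\partial D_i$ pointwise and takes $Y_i$ to a lift of $Y_{i+1}$ in the way the labels require. We fix one model, and write $Y=\bigcup Y_i$.

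\begin{defn}
A \emph{framed covering} is a covering $f$ with an embedding of $\DD$ in $S^2$ on which $f=q$. Its critical points are $x_0$ and $x_k$, in that order. A \emph{framed equivalence} is an equivalence $(h,h')$ in which $h$ and $h'$ are the identity on $\DD$ and are isotopic rel $\DD$. The \emph{tuning} $f*g$ equals $g$ on $\DD$ and $f$ elsewhere. It is a star covering with $X=Y$.
\end{defn}

\begin{lem}\label{l:tune}
Tuning is a bijection from the framed equivalence classes of framed coverings to the equivalence classes of star coverings with the given data.
\end{lem}

\begin{proof}
We begin with a remark. Suppose that embeddings $\iota,\iota'\colon\DD\to S^2$ agree on the vertices of $Y$ and send each arm onto the same arc. Then $\iota'=\psi\iota$ for some $\psi$ isotopic to the identity rel the vertices. To see this, shrink the discs towards the stars until $\iota(D_i)$ and $\iota'(D_i)$ lie in the interior of a closed disc $W_i$, with the $W_i$ disjoint. Extend $\iota'\iota^{-1}$ to a homeomorphism supported in $\bigcup W_i$. It preserves every arm, and $W_i$ cut along the star is an annulus. So on $W_i$ it is isotopic to a power of the boundary twist, which we cancel by a twist in $W_i\setminus\iota(D_i)$.

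A framed equivalence is also an equivalence of the tunings, so the map is well defined.

Let $(F,X)$ have the given data, and choose an embedding $\iota$ of $\DD$ whose restriction $Y\to X$ is matching. The component of $F^{-1}(\iota D_{i+1})$ containing $X_i$ is a cyclic cover of $\iota D_{i+1}$ with the same degree and critical value as $\iota g|_{D_i}$. So there is an embedding $\iota'$ with $F\iota'=\iota g$ which sends the centres of $Y$ to those of $X$. Arms lift uniquely from the centres, so $\iota'$ is matching. Writing $\iota'=\psi\iota$ as in the remark, we have $(F\psi)\iota=\iota g$. Hence $F$ is equivalent to the tuning $F\psi$, and the map is surjective.

Now let $(h,h')$ be an equivalence of star coverings from $f*g$ to $f'*g$. By the remark we may assume that $h$ is the identity on $\DD$. Then $h'|_{D_i}$ is a deck transformation of $g|_{D_i}$ fixing the centre of $Y_i$, so it is the identity too. By (F5), $h$ and $h'$ are isotopic rel $\DD$. They form a framed equivalence from $f$ to $f'$.
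\end{proof}

Let $(f,R)\in\M_d(m,k)$, and let $U_i$ be the Fatou component of $x_i=f^i(c_1)$. There are unique conformal maps $\phi_i\colon U_i\to\D$ with $\phi_{i+1}\circ f=\phi_i^{d_i}$ in which $R$ has angle $0$. Let $\chi$ be a homeomorphism supported in $U_0\cup U_k$ which changes only the radius $r=|\phi_i|$, by a fixed rule equal to $r\mapsto r^{1/d}$ for $r\leq3/4$ and to the identity near $r=1$. We define
\[
f_R=f\circ\chi,\qquad D_i=\{|\phi_i|\leq1/2\},
\]
and parametrise $D_i$ by $2\phi_i$. Then $f_R$ is a framed covering equivalent to $f$. Only the parametrisations depend on $R$. The tuning of $(f,R)$ in Theorems~\ref{t:nonzero} and~\ref{t:zero} is the rational realisation of $f_R*g$.

\begin{lem}\label{l:frame}
The map $(f,R)\mapsto f_R$ is a bijection from $\M_d(m,k)$ to the set of classes of framed coverings with no obstruction rel $\{x_i\}$.
\end{lem}

\begin{proof}
For $t\in\R^m$, let $T^t$ rotate the circle $|\phi_i|=r$ through $t_i\lambda(r)$ turns. Here $\lambda$ is continuous, equal to $1$ for $r\leq1/2$ and to $0$ for $r\geq3/4$, and $T^t$ is the identity outside the $U_i$. By (F5), a homeomorphism which rotates each $D_i$ and is isotopic to the identity rel $\{x_i\}$ is isotopic rel $\DD$ to some $T^t$. If $m\geq3$, then $t$ is unique. If $m=2$, then $t_0+t_1$ is unique, being the total twist across the annulus $S^2\setminus\DD$.

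Define $(Lt)_i=t_{i+1}/d_i$. Lifting the isotopy $T^{ut}$, $0\leq u\leq1$, under $f_R$ gives a lift of $T^t$. This lift agrees with $T^{Lt}$ except on finitely many discs in non-periodic Fatou components, so it is isotopic to $T^{Lt}$ rel $\DD$. Since $L^m=d^{-2}I$, the map $I-L$ is invertible.

\emph{Surjectivity.} An unobstructed framed covering is equivalent to a bitransitive centre $f$. This is (F1) for $m\geq3$, and is immediate for $m=2$. Choose any $R$ and an equivalence $(h,h')$ to $f_R$. After an isotopy, $h$ is the identity on $\DD$. Then $h'$ rotates $D_i$ by a multiple of $1/d_i$. So $h'$ is isotopic rel $\DD$ to $T^sh$, for some $s$ with $d_is_i\in\Z$. Solve
\begin{equation}\label{e:twist}
t=Lt+s .
\end{equation}
Replace $h$ by $T^th$. The corresponding lift is isotopic rel $\DD$ to $T^{Lt}T^sh=T^th$. Both maps of the new equivalence rotate $D_i$ by $t_i$, and \eqref{e:twist} gives $d_it_i\equiv t_{i+1}\pmod1$. So the maps $e^{-2\pi\mathrm{i}t_i}\phi_i$ are the coordinates belonging to the fixed ray $R'$ of angle $t_0$. In these coordinates we have a framed equivalence to $f_{R'}$.

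\emph{Injectivity.} Let $(h,h')$ be a framed equivalence from $f_R$ to $f'_{R'}$. After a M\"obius conjugacy we may assume that $f=f'$ and that $h$ is isotopic to the identity rel $\{x_i\}$. This again is (F1), or is immediate for $m=2$. In the coordinates of $R$, the map $h$ is isotopic rel $\DD$ to some $T^t$, where $R'$ has angle $t_0$ and $t_{i+1}\equiv d_it_i$. Lifting the isotopy, we find that $h'$, and hence $T^t$, is isotopic rel $\DD$ to $\omega T^{Lt}$, where $\omega$ is a deck transformation of $f_R$.

If $m\geq3$, then $\omega$ fixes a non-critical point $x_i$ and is trivial. So $t=Lt$, which gives $t=0$ and $R=R'$. If $m=2$, then $f=z^{-d}$ and $\omega$ is a rigid rotation, whose total twist is zero. So $t_0+t_1=(t_0+t_1)/d$, and $t_1=-t_0$. It follows that $(d+1)t_0\in\Z$. Rotation by $t_0$ therefore commutes with $f$, and it takes $R$ to $R'$.
\end{proof}

We turn to obstructions. The following lemma will be used again in the next section.

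\begin{lem}\label{l:graph}
Let $F=f_R*g$ and $F_1=F\psi$, where $\psi$ preserves $X$ and is isotopic to the identity rel $A$. Let $K\supset X$ be a finite graph which $F_1$ maps homeomorphically onto itself. Suppose that every component of $K$ meets $X$, and that the tips have valence one in $K$.
\begin{enumerate}
\item No Jordan curve in $K$ separates $v_1$ from $v_2$.
\item If $K$ is disconnected, every Jordan curve in $K$ bounds a disc which contains no tip and meets no other component of $K$.
\item If some component of $K$ contains more than one star, then $F_1^m$ fixes every oriented edge of $K$. In particular $\rho=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A Jordan curve in $K$ avoids the tips and has a degree one lift in $K$. This gives (1). The components $K_0,\dots,K_{r-1}$ of $K$ are permuted cyclically, and each contains $m/r$ stars.

For (2), suppose that $r\geq2$. We first show that $c_1$ and $c_2$ lie in different components. Otherwise $m/r\geq2$, since $k\neq0$. Lemma~\ref{l:sep} then gives an infinite sequence of successive degree one lifts under $F_1$, each missing $X$ and having at least two stars on either side. Move the first curve off $\DD$ and lift isotopies. We obtain such a sequence for $F$, disjoint from $\DD$. These curves are also lifts under $f_R$, and they are essential rel $\{x_i\}$. This contradicts (F2).

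Call a component \emph{good} if each of its Jordan curves bounds a disc missing the other components. An innermost component is good. Suppose that $K_{i+1}$ is good, and let $\sigma\subset K_i$ be a Jordan curve. Let $\Delta$ be the disc bounded by $F_1(\sigma)$ which misses the other components. It contains at most one critical value, and so none by (1). Hence $\sigma$ bounds a homeomorphic lift of $\Delta$, and this lift misses the components other than $K_i$. It follows that all the components are good, and that $F_1$ maps each of these discs onto another. A tip in one of them would eventually map to a critical value in one of them. This proves (2).

For (3), note that $F_1$ is a local homeomorphism at every vertex of valence greater than one. So it preserves cyclic orders, and (F3) applies to $F_1^r$ on $K_0$. The $m/r\geq2$ centres in $K_0$ form a single orbit, which must be free. The rotation therefore has order $m/r$.
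\end{proof}

\begin{prop}\label{p:obs}
If a framed covering is obstructed, so is its tuning. If $f_R*g$ has an irreducible obstruction $\Gamma$, in minimal position with the arms, then some component of $X\cup\Gamma$ contains more than one star, and $\rho=0$.
\end{prop}

\begin{proof}
Curves outside $\DD$ have the same preimages under a framed covering and under its tuning. Two such curves with at least two discs on each side are isotopic rel $A$ if and only if they are isotopic rel $\{x_i\}$, since both conditions are equivalent to isotopy in $S^2\setminus\DD$. So a multicurve made of such curves has the same Thurston matrix for the two maps. This proves the first statement.

Suppose that $\Gamma$ misses $X$, and move it off $\DD$. Since $f_R$ is unobstructed, $\Gamma$ contains a curve parallel to some $\partial D_{i+1}$. The only essential preimage of that curve is parallel to $\partial D_i$ and has degree $d_i$. By irreducibility $\Gamma$ consists of these boundary curves. Its spectral radius is then $d^{-2/m}<1$, a contradiction.

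So Lemmas~\ref{l:levy} and~\ref{l:graph} apply to $K=X\cup\Gamma$. If each component contained just one star, then $K$ would be disconnected. By Lemma~\ref{l:graph}(2), each curve of $\Gamma$ would bound a disc with no tip and at most one centre, and would not be essential. So some component contains more than one star, and Lemma~\ref{l:graph}(3) gives $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonzero}]
By Lemmas~\ref{l:real}, \ref{l:tune} and~\ref{l:frame} and the first statement of Proposition~\ref{p:obs}, tuning gives a bijection
\begin{equation}\label{e:bij}
\left\{\begin{array}{c}(f,R)\in\M_d(m,k)\text{ such that}\\ f_R*g\text{ is unobstructed rel }A\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{geometric star coverings}\\ \text{with the given data}\end{array}\right\}.
\end{equation}
This holds for both types and for every $\rho$. When $\rho\neq0$, the left side is all of $\M_d(m,k)$, by the second statement of Proposition~\ref{p:obs}. For type D, Proposition~\ref{p:one} shows that a rational map carries at most one system of stars with the given data. So the right side is the set of maps in the theorem.
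\end{proof}

\section{Thurston equivalence for rotation number zero}\label{s:zero}

Now take the data $(m,k,0,1)$, with $0<k<m$. Each star is an arc. We must identify the left side of \eqref{e:bij}, and for this we choose a model in which $R$ and $R^+$ are joined by an invariant chord.

Put $b_i=-1/(d+1)$ for $1\leq i\leq k$ and $b_i=1/(d+1)$ for $k<i\leq m$, with $b_0=b_m$. Then $d_ib_i\equiv b_{i+1}\pmod1$. Let $I_i$ be the chord of $D_i$ joining the angles $0$ and $b_i$. It has a small side and a large side. Let $Y_i$ be an arc which crosses $I_i$ once, at its centre $o_i$. The tip on the small side is assigned to the cycle of $c_1$ when $1\leq i\leq k$, and to the cycle of $c_2$ otherwise. Thus the critical values lie on small sides and the critical points on large sides.

We can choose $g$ to map $I_i\cup Y_i$ homeomorphically onto $I_{i+1}\cup Y_{i+1}$. This is clear if $d_i=1$. If $d_i=d$, then $q$ maps the short boundary arc of $D_i$ homeomorphically onto the long boundary arc of $D_{i+1}$. Under the cyclic cover used to construct the model, the large side of $I_{i+1}$ has a homeomorphic lift along this short arc. We choose the precomposed homeomorphism to take $I_i\cup Y_i$ to the corresponding lift of $I_{i+1}\cup Y_{i+1}$.

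Let $F=f_R*g$. Let $z_i$ and $w_i$ be the landing points of the rays of $f$ in $U_i$ with angles $0$ and $b_i$. So $R$ lands at $z_0$ and $R^+$ at $w_0$. Extending $I_i$ along these two rays gives a path $\Lambda_i$ from $z_i$ to $w_i$. The map $F$ takes the graph $\Lambda=\bigcup\Lambda_i$ homeomorphically onto itself, and Lemma~\ref{l:graph} applies to $X\cup\Lambda$.

\begin{lem}\label{l:land}
Let $\beta$ be a path in $\CC\setminus P_f$ joining points on two fixed rays of $f$. Suppose that some lift of $\beta$ under $f^m$ is homotopic to $\beta$ in $\CC\setminus P_f$, with the endpoints sliding along these rays. Then the rays land at the same point. The same holds for a lift under $f_R^m$.
\end{lem}

\begin{proof}
By homotopy lifting, $\beta$ has a lift under each $f^{jm}$ joining the two rays. The endpoints of these lifts tend to the landing points, and their diameters tend to zero by (F6). The last statement follows because $\chi$ is isotopic to the identity through homeomorphisms preserving every internal ray.
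\end{proof}

\begin{lem}\label{l:both}
The points $z_0$ and $w_0$ lie in different cycles. The number of marked centres for which both have period less than $m$ is $1$ if $\gcd(k,m)=1$, and $0$ otherwise.
\end{lem}

\begin{proof}
Suppose that the cycles coincide, or that both have period less than $m$. Then $\Lambda$, viewed as a graph with the $m$ edges $\Lambda_i$, has at most $m$ vertices. So it contains a Jordan curve. This curve contains some $\Lambda_i$ and separates the two tips of $X_i$. By Lemma~\ref{l:graph}(2), $X\cup\Lambda$ is connected. By (F3), $F$ acts on it as a rotation of order $m$.

If the cycles coincide, the image of $\Lambda$ in the quotient of the sphere by this rotation is a Jordan curve. It is crossed once by the image of $X$, so it separates the images of the two critical cycles. Then $\Lambda$, and hence some Jordan curve in $\Lambda$, separates $v_1$ from $v_2$. This contradicts Lemma~\ref{l:graph}(1), and proves the first statement.

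If both periods are less than $m$, then $z_0$ and $w_0$ are the two poles and the $\Lambda_i$ are meridians. By Lemma~\ref{l:graph}(1), $v_1$ and $v_2$ lie in the same component of $S^2\setminus\Lambda$. Since $v_1$ is on the small side of $I_1$, this component lies between $\Lambda_1$ and the next meridian anticlockwise about $z_0$. Since $v_2\in X_{k+1}$, that meridian is $\Lambda_{k+1}$. So the rotation number $p/m$ at $z_0$ satisfies $kp\equiv1\pmod m$. In particular $\gcd(k,m)=1$. The orbit of $R$ makes $f$ a geometric star covering of type B with a single star, rotation number $p/m$ and $\kappa=k$. By Lemma~\ref{l:fixed}, this determines $(f,R)$.

Conversely, suppose that $kp\equiv1\pmod m$, and let $(f,R)$ be given by Lemma~\ref{l:fixed} in this way. We show that $w_0$ is fixed. If $m=2$, then $f=z^{-d}$ and $w_0=e^{2\pi\mathrm{i}/(d+1)}z_0$ is fixed. So assume that $m\geq3$.

Let $E_i$ be the arc from $x_i$ to $x_{i+k}$ formed by two consecutive arms of the star at $z_0$. For $s,t\in\R$, let $E_i(s,t)$ be the path which runs along $\partial D_i$ as the angle goes from $s$ to $0$, follows $E_i$ to $\partial D_{i+k}$, and runs along $\partial D_{i+k}$ as the angle goes from $0$ to $t$. Up to the homotopies of Lemma~\ref{l:land},
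\begin{equation}\label{e:lift1}
E_i\bigl(s/d_i,\ t/d_{i+k}\bigr)\ \text{ is a lift of }\ E_{i+1}(s,t).
\end{equation}

For $i=0$ we need a different lift. The arc $E_1$ joins the critical values of $f$, so its $d$ lifts join $x_0$ to $x_k$ and cut the sphere into $d$ sectors. All the other arms leave $E_0$ on the same side, and lie in the sector with angles $(0,1/d)$ at $x_0$. The remaining sectors contain no point of $P_f$. Together they occupy the angles $(-(d-1)/d,0)$ at $x_0$ and $(0,(d-1)/d)$ at $x_k$. Moving across them, we find that up to homotopy
\begin{equation}\label{e:lift2}
E_0\bigl((s-d+1)/d,\ (t+d-1)/d\bigr)\ \text{ is a lift of }\ E_1(s,t).
\end{equation}

Let $s_i\in(-1,0)$ and $t_i\in(0,1)$ represent $b_i$ modulo $1$. Then $s_i=s_{i+1}/d_i$ for $i\neq0$, and $t_i=t_{i+1}/d_i$ for $i\neq k$. In the two remaining cases,
\[
s_0=-\frac d{d+1}=\frac{s_1-d+1}{d},\qquad t_k=\frac d{d+1}=\frac{t_{k+1}+d-1}{d}.
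\]
By \eqref{e:lift1} and \eqref{e:lift2}, each path $\beta_i=E_i(s_i,t_{i+k})$ is homotopic to a lift of $\beta_{i+1}$. Lemma~\ref{l:land} gives $w_i=w_{i+k}$ for all $i$. As $\gcd(k,m)=1$, the point $w_0$ is fixed.
\end{proof}

\begin{prop}\label{p:zero}
The star covering $F=f_R*g$ is obstructed rel $A$ if and only if $z_0$ or $w_0$ has period less than $m$.
\end{prop}

\begin{proof}
Suppose that $z_0$ has period $l<m$; the case of $w_0$ is the same. The halves of the $\Lambda_i$ from $z_i$ to $o_i$ form $l$ disjoint trees, which $F$ permutes homeomorphically. Each contains $m/l\geq2$ centres and no tip. The boundaries of thin neighbourhoods of these trees form a multicurve in which each curve is isotopic to a degree one lift of the next. This is an obstruction.

Conversely, let $\Gamma$ be an irreducible obstruction in minimal position with the arms. By Proposition~\ref{p:obs}, some edge $e$ of $X\cup\Gamma$ joins different stars $X_i$ and $X_j$. Extend $e$ along the arms to a path $e^*$ from $o_i$ to $o_j$. By Lemmas~\ref{l:levy} and~\ref{l:graph}(3), $(F\psi)^m$ maps $e^*$ homeomorphically onto itself. Hence the lift of $e^*$ under $F^m$ starting at $o_i$ is homotopic to $e^*$ in $S^2\setminus P_F$, with fixed endpoints.

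Put $\Sigma=S^2\setminus\operatorname{int}\DD$. Since $e$ crosses no star, $e^*$ is homotopic in $S^2\setminus P_F$ to a path consisting of half of $I_i$, a path $\beta\subset\Sigma$, and half of $I_j$. The lift of this path consists of the same two half chords and a lift $\beta'\subset\Sigma$ of $\beta$ under $f_R^m$. So $\beta$ and $\beta'$ are homotopic in $S^2\setminus P_F$ with fixed endpoints. Every disc of $\DD$ contains a tip, so $\pi_1(\Sigma)$ injects into $\pi_1(S^2\setminus P_F)$, and the two paths are homotopic in $\Sigma$. By Lemma~\ref{l:land}, $\Lambda_i$ and $\Lambda_j$ share an endpoint. By Lemma~\ref{l:both}, either $z_i=z_j$ or $w_i=w_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
The bijection follows from \eqref{e:bij} and Propositions~\ref{p:zero} and~\ref{p:one}.

For the count, let $l$ be a proper divisor of $m$. The marked centres for which $z_0$ has period $l$ are the same thing as the geometric star coverings of type B with $l$ stars, $m/l$ arms in each, and $\kappa=k$; the ray $R$ is the arm at $c_1$. There are $\varphi(m/l)$ possible rotation numbers, all nonzero, and each occurs $M_d(l,k)$ times. For $l=1$ this is Lemma~\ref{l:fixed}. For $l\geq2$ and $l\nmid k$ it is \eqref{e:bij} for type B. For $l\geq2$ and $l\mid k$ there are none, by Lemma~\ref{l:sep} and (F2).

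The map $(f,R)\mapsto(f,R^+)$ permutes $\M_d(m,k)$, so the same numbers hold for $w_0$. The formula now follows from Lemma~\ref{l:both} by inclusion and exclusion.
\end{proof}

\section{Counterexamples and counts in low periods}\label{s:examples}

We first settle when the combinatorial data are a complete invariant.

\begin{proof}[Proof of Theorem~\ref{t:twist}]
For (1), Theorem~\ref{t:nonzero} allows us to replace $F$ by $f_R*g$ with $f=z^{-d}$. Up to the sign of the twist, we may take $T=T^{(1,0)}$. Then $T^j\circ F=(T^jf_R)*g$, and $(T^{-j},\mathrm{id})$ is an equivalence from $T^jf_R$ to $f_R$. In the proof of Lemma~\ref{l:frame} this gives $s=(j,0)$, and \eqref{e:twist} gives
\[
t_0=\frac{jd^2}{d^2-1}\equiv\frac j{d^2-1}\pmod1.
\]
So $T^j\circ F$ corresponds to the ray obtained by turning $R$ through $j/(d^2-1)$. Every fixed ray occurs in this way. Two rays give the same marked centre exactly when their angles differ by a multiple of $1/(d+1)=(d-1)/(d^2-1)$. This proves (1).

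For (2), the case $m=1$ is \cite[Theorem 1]{Sh1}, and the case $m=2$ follows from (1). Lemma~\ref{l:fixed} shows that $B_d(m,k)\geq1$ whenever $0<k<m$. So for $m\geq3$, Theorem~\ref{t:nonzero} gives at least $d^2-1\geq3$ maps with the data of $F$.
\end{proof}

In particular, exactly two cubic maps have a period two cluster cycle with $\rho=1/2$ and $\delta=3$. These are the data of the example in \cite{Sh1}.

\begin{ex}\label{e:count}
Exchanging the labels of the critical points gives $B_d(m,k)=B_d(m,m-k)$. Normalise by $c_1=0$, $c_2=\infty$ and $v_2=1$. The only centre of type $(3,1)$ is $1-z^{-d}$. The centres of type $(4,1)$ are the maps $1+az^{-d}$ with $(1+a)^d+a=0$. There are $d$ of them, since a multiple root would equal $1/(d-1)$, which is not a root. The centres of type $(4,2)$ are the $d$ maps $(z^d-1)/(z^d-v^d)$ with $v^{d+1}=1$ and $v\neq1$. Theorems~\ref{t:nonzero} and~\ref{t:zero} give the following numbers of maps.
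\[
\begin{array}{c|c|c}
(m,k)&\text{each }(\rho,\delta)\text{ with }\rho\neq0&\rho=0\\ \hline
(2,1)&d-1&d-2\\
(3,1),\ (3,2)&d^2-1&d^2-4\\
(4,1),\ (4,3)&d^3-d&d^3-3d-1\\
(4,2)&d^3-d&d^3-d-4
\end{array}
\]
The entry $d-2$ belongs to the family treated in \cite{ES}. For $d=2$, Kiwi and Rees \cite[Theorem 1.2]{KR} computed $\sum_kB_2(m,k)$ for every $m$; the values for $m=3,4,5,6$ are $2,6,20,46$. So for these periods there are $6,18,60,138$ quadratic maps with any prescribed $\rho\neq0$ and $\delta$.
\end{ex}

Quadratic maps with a cluster cycle of period one or two are matings \cite{Sh2}. The classification shows that this does not extend to all periods.

\begin{prop}
There is exactly one quadratic map with data $(4,1,0,1)$, and it is not a mating of two polynomials.
\end{prop}

\begin{proof}
Existence and uniqueness are given by Example~\ref{e:count}. Suppose that the map is a mating. Both polynomials then have a critical point of period $4$. In degree two each periodic Fatou component has a single fixed ray, so the cycle of root points of each polynomial is sent onto the cluster cycle. These root points must therefore have period $4$, which excludes the three satellite polynomials.

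The other three polynomials have characteristic angles $(3/15,4/15)$, $(7/15,8/15)$ and $(11/15,12/15)$, and lie in the $1/3$, $1/2$ and $2/3$ limbs of the Mandelbrot set. The first and third lie in conjugate limbs and cannot be mated \cite{T}. A mating of a polynomial with itself has a symmetry exchanging the critical points, which would force $k=2$. So one polynomial is the second, and the other is the first or the third. A ray whose angle has denominator $5$ lands on the root cycle of the latter. For the second polynomial, all such rays land on a cycle of period two. The cluster cycle would thus have period at most two, a contradiction.
\end{proof}

\end{document}
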